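\documentclass[twocolumn,prl,showpacs,amsmath,amssymb]{revtex4}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp nonlinear threshold and finite-size crossover in viscous collective atomic recoil lasing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cold atoms in a pumped ring cavity and an optical molasses emit a backward laser beam above a minimum pump power. The known formula for this threshold comes from a linear stability analysis. We prove, within the overdamped model behind that formula and for every cavity loss rate, that it is the exact threshold of the nonlinear dynamics. Up to and including threshold the emission dies out from every initial state, and above it an arbitrarily weak seed produces lasting emission. The proof rests on an explicit entropy functional and extends to $N$ atoms. At relative distance $\mu$ from threshold the stationary intensity lies within constant factors of $\mu+\sqrt{\mu^2+1/N}$, and its limiting distribution in the critical window is obtained in closed form.
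\end{abstract}

\pacs{42.50.Vk, 05.45.Xt, 05.70.Fh, 05.10.Gg}

\maketitle

In collective atomic recoil lasing (CARL), atoms arrange themselves into a moving density grating that reflects a pump beam into the counterpropagating mode of a ring cavity \cite{Bonifacio94,Kruse03}. With the friction of an optical molasses the process runs continuously. The molasses also heats the atoms, and von Cube \emph{et al.} \cite{Cube04} observed that the emission then requires a minimum pump power. They interpreted the onset as a synchronization transition of the Kuramoto type \cite{Kuramoto84} and fitted it with the condition that Robb \emph{et al.} \cite{Robb04} had derived by linearizing a Fokker-Planck equation around the homogeneous gas.

A linear threshold only tells when infinitesimal perturbations grow. It does not exclude that a strong perturbation starts steady, pulsed or chaotic lasing at a lower pump power, and it does not describe a finite number of atoms. Continued fractions for travelling waves and numerical integration indicate a continuous onset in a resonant cavity \cite{Robb04,Javaloyes04}. This is not automatic. In a model that includes the dynamics of the pump mode, Javaloyes, Perrin and Politi found a first-order onset for suitable cavity detunings, as well as self-pulsing and chaos at stronger pumping \cite{Javaloyes08}. For mean-field rotators in equilibrium such questions are decided by the free energy \cite{Bertini10,Mun26}. CARL, however, is a driven system that carries a current.

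Here we show that viscous CARL nevertheless has a Lyapunov functional all the way up to the linear threshold. We use it to prove that this threshold is the exact boundary of lasing, and to determine how the transition emerges from the Langevin equations of $N$ atoms. No closure of moments and no elimination of the cavity field is involved.

We use the model of Refs.~\cite{Cube04,Robb04}. The atoms sit at $\theta_j=2kx_j$. The resonant pump has a fixed real amplitude $\alpha_+$, and the probe amplitude $\alpha_-$ decays at the rate $\kappa$. Let $U_0$ be the light shift per photon, $\varepsilon=\hbar k^2/m$, $\sigma=2k\sqrt{k_BT/m}$, and let $\gamma_{fr}$ be the friction coefficient. Inertia is neglected, so that the positions diffuse with $D=\sigma^2/\gamma_{fr}$. We measure time in units of $1/D$ and set
\begin{gather*}
h=-\frac{4\varepsilon U_0\alpha_+}{\sigma^2}\,\alpha_-,\qquad K=\frac{\kappa\gamma_{fr}}{\sigma^2},\\
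g=\frac{4\varepsilon NU_0^2\alpha_+^2\gamma_{fr}}{\sigma^4}.
\end{gather*}
Equations (2) and (3) of Ref.~\cite{Cube04} then become
\begin{align}
d\theta_j&=2\im(he^{-i\theta_j})\,dt+\sqrt2\,dW_j,\label{atoms}\\
\dot h&=-Kh+igb,\label{field}
\end{align}
with independent Wiener processes $W_j$. Here $b_n=N^{-1}\sum_je^{in\theta_j}$, and $b=b_1$ is the bunching. The parameter $g>0$ is proportional to the pump power, and the probe photon number is $|\alpha_-|^2=(\gamma_{fr}/4\varepsilon g)N|h|^2$.

In the mean-field model, Eq.~(\ref{atoms}) is replaced by
\begin{equation}
\partial_tP=\partial_\theta^2P-\partial_\theta\big[2\im(he^{-i\theta})P\big],\label{FP}
\end{equation}
with $\oint P=1$, $b_n=\oint Pe^{in\theta}$ and $\oint\equiv\int_0^{2\pi}d\theta/2\pi$. The drift is smooth and bounded, so solutions exist for all times and are smooth and positive for $t>0$. Both models obey
\begin{equation}
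db_n=\big[-n^2b_n+n(hb_{n-1}-h^*b_{n+1})\big]dt+dM_n.\label{modes}
\end{equation}
The noise $M_n$ is absent in the mean-field model. For $N$ atoms, $dM_n\,dM_l^*=(2nl/N)b_{n-l}\,dt$ and $dM_n\,dM_l=-(2nl/N)b_{n+l}\,dt$.

Linearizing around $h=0$, $P=1$ gives
\begin{equation}
(\lambda+1)(\lambda+K)=ig.\label{disp}
\end{equation}
A root crosses the imaginary axis when $g=g_c\equiv\sqrt K(1+K)$, which is the threshold of Ref.~\cite{Robb04} and Eq.~(5) of Ref.~\cite{Cube04}. We measure the distance from it by
\begin{equation}
\mu=g^2/g_c^2-1 .
\end{equation}
Throughout, $K>0$ is arbitrary and $g$ ranges over an arbitrary compact subset of $(0,\infty)$. The letters $c,C$ denote positive constants that depend only on $K$ and on this set. Let $H=\oint P\ln P$ be the entropy relative to the homogeneous gas. Our results are the following.

(A) \emph{In the mean-field model, every solution has $H+|h|^2=O(e^{-c|\mu|t})$ if $\mu<0$, and $H+|h|^2=O(1/t)$ if $\mu=0$. If $\mu>0$, every solution has $\limsup_{t\to\infty}|h|^2\le C\mu$, and}
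\begin{equation}
\liminf_{t\to\infty}\frac1t\int_0^t|h|^2\,dt'\ge c\mu\label{persist}
\end{equation}
\emph{whenever initially $\re(hb^*)\ge0$ and $(h,b)\ne(0,0)$.}

The last condition covers a homogeneous gas with any seed field, and an empty probe mode with any nonzero bunching. Some condition is needed, since a $\pi$-periodic density never radiates into an empty mode.

(B) \emph{For every $N\ge1$, every stationary state of Eqs.~(\ref{atoms}) and (\ref{field}) satisfies}
\begin{equation}
c\,\Sigma\le\av{|h|^2}\le C\,\Sigma,\qquad \Sigma=\mu+\sqrt{\mu^2+1/N}.\label{crossover}
\end{equation}

At fixed $g$, the photon number is thus of order $1$ below threshold, $\sqrt N$ at threshold and $N$ above it. Since Eq.~(\ref{field}) implies $\limsup|h|\le g/K$, the time-averaged distributions from any initial state have limit points, and these are stationary. Hence (B) also bounds the long-time average of the expected intensity from any initial state.

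(C) \emph{Let $N\to\infty$ with $\mu\sqrt N\to a$. In any sequence of stationary states, $v=\sqrt N|h|^2/(1+K)$ converges in distribution, together with its mean, to the law with density proportional to}
\begin{equation}
\exp\Big[av-\frac{K+7}{2(K+4)}\,v^2\Big],\qquad v\ge0.\label{law}
\end{equation}

The proofs start from an inequality for the Fisher information $I=\oint(\partial_\theta P)^2/P$ of an arbitrary density:
\begin{equation}
2|b|^2\le I\,(1-Y),\qquad Y=\max\big\{|b_2|,\tfrac7{16}|b|^2\big\}.\label{fisher}
\end{equation}
The part involving $b_2$ is a relative of the uncertainty relations for angle and angular momentum \cite{Carruthers68,Hradil10}. We include a proof. Let $r_n=r_{-n}$ be the moduli of the Fourier coefficients of $\sqrt P$. Then $\sum r_n^2=1$, $I=4\sum n^2r_n^2$, and $|b_l|\le B_l\equiv\sum r_nr_{n+l}$. Shifting the index shows that $B_1=\sum nr_n(r_{n-1}-r_{n+1})$, and the Cauchy-Schwarz inequality gives $B_1^2\le(I/4)(2-2B_2)$. This is the first part.

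For the second part, write $B_1=2\sum_{n\ge1}r_{n-1}r_n$ and note that $\sum_{n\ge1}r_n^2=(1-r_0^2)/2$. Applying Cauchy-Schwarz in two ways, we find $B_1^2\le2(1-r_0^2)$ and
\[
B_1^2\le\frac I2\sum_{n\ge1}\frac{r_{n-1}^2}{n^2}\le\frac I2\Big[1-\frac78(1-r_0^2)\Big].
\]
Together these give Eq.~(\ref{fisher}).

We now construct the Lyapunov functional. Write $hb^*=R+iJ$ and
\[
G=|h|^2-\re(h^{*2}b_2)\ge0 .
\]
The mean-field equations give $\dot H=-I+2R$ and
\begin{align}
\tfrac{d}{dt}|h|^2&=-2K|h|^2+2gJ,\label{hh}\\
\dot R&=-(1+K)R+G.\label{RR}
\end{align}
In the spirit of hypocoercivity methods \cite{Villani09}, we add a cross term to the entropy and the field energy:
\begin{equation}
V=(1+K)^2H+2(K-1)R+2|h|^2 .\label{V}
\end{equation}
Let $q=(K-1)/(K+1)$, so that $|q|<1$. Pinsker's inequality gives $|b|^2\le2H$. Therefore $V$ lies between $1-|q|$ and $1+|q|$ times $(1+K)^2H+2|h|^2$. The three evolution equations yield $\dot V=-2(1+K)\mathcal D$, where
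\begin{equation}
\mathcal D=S+|h|^2+q\re(h^{*2}b_2)-2R-2\Omega J,\label{D}
\end{equation}
with $S=(1+K)I/2$ and $\Omega=g/(1+K)$. Put
\[
\Lambda=\frac{1+\Omega^2}{1+K}=1+\frac{K\mu}{1+K}.
\]
Since $|R+\Omega J|\le\sqrt{1+\Omega^2}\,|h||b|$, Eq.~(\ref{fisher}) implies
\begin{equation}
\mathcal D\ge S+(1-|q|Y)|h|^2-2|h|\sqrt{\Lambda S(1-Y)}.\label{key}
\end{equation}
This is the central estimate. The second harmonic of the grating can lower the term $|h|^2$ by the factor $1-|q|Y$, but it then lowers the squared driving term by the smaller factor $1-Y$. The right-hand side is therefore nonnegative for all amplitudes if $\Lambda\le1$, which is exactly the condition $g\le g_c$.

To prove (A), we use the logarithmic Sobolev inequality on the circle, $H\le I/2$ \cite{Weissler80}, which gives $V\le C(S+|h|^2)$. For $\mu<0$, Eq.~(\ref{key}) implies
\begin{equation}
\mathcal D\ge(1-\sqrt\Lambda)\big[S+(1-|q|)|h|^2\big]\ge c|\mu|V,\label{below}
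\end{equation}
and $V$ decays exponentially. For $\mu=0$ it reads
\[
\mathcal D\ge\big(\sqrt S-|h|\sqrt{1-Y}\big)^2+(1-|q|)Y|h|^2 .
\]
If $|h|^2\le S/4$, then $\mathcal D\ge S/4\ge cV$. Otherwise $V\le C|h|^2$, and there are two cases. If $4\sqrt{1+K}\,|b|\le(1-|q|)|h|$, Eq.~(\ref{D}) gives $\mathcal D\ge(1-|q|)|h|^2/2$ directly. If not, then $Y\ge c|h|^2$ and $\mathcal D\ge c|h|^4$. Hence $\mathcal D\ge c\min(V,V^2)$ at threshold.

Moving $g$ away from $g_c$ changes only the last term of Eq.~(\ref{D}), and by at most $C|\mu|V$. Thus
\begin{equation}
\dot V\le-c\min(V,V^2)+C|\mu|V .
\end{equation}
This gives $V=O(1/t)$ at $\mu=0$ and $\limsup V\le C\mu$ for small $\mu>0$. For $\mu$ bounded away from zero, the upper bound in (A) follows from $\limsup|h|\le g/K$.

For the lower bound we follow the amplified mode. Let $Z=\sqrt{(1-K)^2+4ig}$, with positive real and imaginary parts, and let $\lambda=(Z-1-K)/2$ be the corresponding root of Eq.~(\ref{disp}). Since $d\lambda/dg=i/Z$ has a positive real part, the gain $\lambda_r=\re\lambda$ lies between $c\mu$ and $C\mu$. The variable $z=b+h/(\lambda+K)$ obeys
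\begin{equation}
dz=(\lambda z-h^*b_2)\,dt+dM_1.\label{z}
\end{equation}
From $\re Z>|1-K|$ we have $\re(\lambda+K)>0$. The identity $R=\re(hz^*)-|h|^2\re(\lambda+K)^{-1}$ then shows that
\begin{equation}
|h|\le C\big(|z|+\sqrt{R_-}\big),\qquad R_\pm=\max(\pm R,0).\label{cone}
\end{equation}

By Eq.~(\ref{RR}), the mean-field dynamics preserves $R\ge0$. For the initial states in (A) we therefore have $|h|\le C|z|$ at all times, and $z$ never vanishes. It follows that $\frac{d}{dt}\ln|z|\ge\lambda_r-C|b_2|$. Since $z$ is bounded, the lower limit of the time average of $|b_2|$ is at least $\lambda_r/C$. On the other hand, let $\|\cdot\|$ be the $L^2$ norm on $(0,t)$. Integrating Eq.~(\ref{modes}) and using $|b_l|\le1$ gives $\|b_n\|\le1+2\|h\|$, and then
\[
\int_0^t|b_2|\,dt'\le1+\tfrac12\|h\|(\|b_1\|+\|b_3\|)\le2+3\|h\|^2 .
\]
This proves Eq.~(\ref{persist}) and completes (A).

We turn to a stationary state of $N$ atoms and write $X=\av{|h|^2}$. The state is supported in $|h|\le g/K$, so the mean drift of every smooth function vanishes. Let $\mathbf F$ be the drift field of Eqs.~(\ref{atoms}) and (\ref{field}). The $h$ components of $\partial_{\theta_j}\mathbf F$ and $\partial^2_{\theta_j}\mathbf F$ are $-ge^{i\theta_j}/N$ and $-ige^{i\theta_j}/N$, which span the complex plane. The noise directions and their commutators with $\mathbf F$ thus span every tangent space, and by H\"ormander's theorem \cite{Hormander67} the state has a smooth density $f$.

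We multiply the stationary equation $\sum_j\partial_{\theta_j}^2f={\rm div}(f\mathbf F)$ by $\ln(1+f/\eta)$, with $\eta>0$, and integrate by parts:
\[
\int\frac{|\nabla_\theta f|^2}{f+\eta}=-\int\big[f-\eta\ln(1+f/\eta)\big]\,{\rm div}\,\mathbf F .
\]
Since ${\rm div}\,\mathbf F=-2NR-2K$, the limit $\eta\to0$ gives $\int|\nabla_\theta f|^2/f=2N\av R+2K$. Let $P_h$ be the density of a randomly chosen atom, conditioned on the value of the field. Its Fourier coefficients are the conditional means $\av{b_n|h}$. By Cauchy-Schwarz, taking marginals and averaging over $j$ can only decrease the Fisher information (compare Ref.~\cite{Carlen91}). Therefore
\begin{equation}
\av{I[P_h]}\le2\av R+2K/N .\label{entN}
\end{equation}

Because $h$ carries no noise of its own, the drifts of $|h|^2$ and $R$ are still given by Eqs.~(\ref{hh}) and (\ref{RR}). Hence $g\av J=KX$ and $\av G=(1+K)\av R$. Apart from $S$, all terms of Eq.~(\ref{D}) are affine in the $b_n$, so their averages are unchanged by conditioning on $h$. Evaluating $\mathcal D$ on the pair $(P_h,h)$, we obtain
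\begin{equation}
\av{\mathcal D}=\frac{1+K}{2}\big\langle I[P_h]-2R\big\rangle\le\frac{K(1+K)}N .\label{DN}
\end{equation}
No factorization of atomic correlations has been assumed.

Minimizing Eq.~(\ref{key}) over $S$ gives
\[
\mathcal D\ge|h|^2\big[1-\Lambda+(\Lambda-|q|)Y\big],
\]
where now $Y\ge\frac7{16}|\av{b|h}|^2$. Stationarity of $|h|^4$ gives $K\av{|h|^4}=g\av{|h|^2J}$, and by Cauchy-Schwarz $\big\langle|h|^2|\av{b|h}|^2\big\rangle\ge(K/g)^2\av{|h|^4}$. We arrive at the explicit bound
\begin{gather}
A\av{|h|^4}-\mu X\le\frac{(1+K)^2}N,\label{explicit}\\
A=\frac{7K}{16g^2}\big[2\min(1,K)+K\mu\big],\nonumber
\end{gather}
valid whenever $A\ge0$. For $\mu\ge-1/K$ we have $A\ge c$, and solving the inequality with $\av{|h|^4}\ge X^2$ gives $X\le C\Sigma$. For $\mu<-1/K$, the same bound follows from Eq.~(\ref{DN}) and the first inequality in Eq.~(\ref{below}).

The lower bound in (B) needs three preliminary estimates. First, the drift of $J$ is $-(1+K)J+g|b|^2-\im(h^2b_2^*)$. Together with $g\av J=KX$, this gives $\av{|b|^2}\le CX$. Stationarity of $|b|^2$ gives $1/N\le\av{|b|^2}+2\av{|h||b|}$. Hence
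\begin{equation}
X\ge c/N,\qquad\av{|z|^2}\le CX.\label{floor}
\end{equation}

Second, let $\|\cdot\|_m$ be the $L^m$ norm in the stationary state. We integrate Eq.~(\ref{modes}) from the remote past. The resulting stochastic integral has quadratic variation $1/N$, so the Minkowski and Burkholder inequalities give
\begin{equation}
\|b_n\|_m\le\|hb_{n-1}\|_m+\|hb_{n+1}\|_m+CN^{-1/2}\label{mink}
\end{equation}
for $n\ge1$ and $m=1,2,4$. With Eq.~(\ref{floor}), this yields $\|b_n\|_2\le C\sqrt X$ and then $\|b_2\|_1\le C(X+N^{-1/2})$.

Third, noise barely violates the condition $R\ge0$. The noise in $R$ has variance $(G/N)dt$, with the same $G$ as in Eq.~(\ref{RR}). The terms in $G$ therefore cancel in the drift of $e^{-2NR}$, which equals $2N(1+K)Re^{-2NR}$. Its mean vanishes, so
\begin{equation}
\av{R_-}\le\av{R_-e^{2NR_-}}=\av{R_+e^{-2NR_+}}\le\frac1{2eN}.\label{Rminus}
\end{equation}

Now take $\nu>0$, and put $\eta=1/(N\nu)$ and $u=|z|^2/(|z|^2+\eta)$. By Eq.~(\ref{z}), stationarity of $\ln(|z|^2+\eta)$ means that
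\begin{multline*}
\lambda_r\av u+\nu\av{(1-u)^2}\\
=\re\Big\langle\frac{z^*h^*b_2}{|z|^2+\eta}-\frac{z^{*2}b_2}{N(|z|^2+\eta)^2}\Big\rangle .
\end{multline*}
The last fraction has modulus at most $\nu|b_2|/4$. By Eq.~(\ref{cone}), the first has modulus at most $C|b_2|(1+\sqrt{N\nu R_-})$. The three estimates and Cauchy-Schwarz then give a constant $C_1\ge1$ such that
\begin{equation}
\lambda_r\av u+\nu\av{(1-u)^2}\le C_1\big(X+\sqrt{\nu X}+N^{-1/2}\big)\label{log}
\end{equation}
for all $\nu\le1+8\max_g|\lambda_r|$. Let $L=16C_1$. For $N<L^2$ the lower bound follows from Eq.~(\ref{floor}), so assume $N\ge L^2$.

If $\lambda_r\ge LN^{-1/2}$, choose $\nu=\lambda_r$. The left side of Eq.~(\ref{log}) is at least $3\nu/4$, while $C_1N^{-1/2}\le\nu/16$. Hence $X\ge c\nu\ge c\Sigma$.

Otherwise choose $\nu=8|\lambda_r|+LN^{-1/2}$, for which $\Sigma\le C/(N\nu)$ and $N\nu^2\ge1$. If $\av u\le1/2$, the left side of Eq.~(\ref{log}) is at least $\nu/4-|\lambda_r|\ge\nu/8$, and again $X\ge c\nu\ge c/(N\nu)$. If $\av u>1/2$, then $CX\ge\av{|z|^2}\ge\eta\av u\ge1/(2N\nu)$. This completes (B).

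To prove (C) we use perturbed test functions, as in studies of critical fluctuations over finite rescaled times \cite{Collet12,DaiPra19}. The global bound (\ref{explicit}) lets us apply this method to the stationary state. In the critical window it gives $\|h\|_4=O(N^{-1/4})$. Equation~(\ref{mink}) then gives $\|b_n\|_4=O(N^{-1/4})$ for $n\ge1$, and $\|b_n\|_2=O(N^{-1/2})$ for $n\ge2$. The damped mode $w=h-(1+\lambda)b$ obeys
\[
dw=-(1+K+\lambda)w\,dt+(1+\lambda)(h^*b_2\,dt-dM_1),
\]
so $\|w\|_2=O(N^{-1/2})$. With $p=ig/Z$ we have
\begin{equation}
h=pz+O(|w|),\qquad b=\frac{pz}{1+\lambda}+O(|w|).\label{slave}
\end{equation}

Let $s=\sqrt N|z|^2$, which has bounded mean, and let $\varphi(s)$ be smooth with compact support in $[0,\infty)$. On this support $|z|=O(N^{-1/4})$. Stationarity of $\varphi(s)$ gives
\begin{equation}
\big\langle\sqrt N\lambda_rs\varphi'+(s\varphi')'\big\rangle=\re\big(p^*\av{\Psi b_2}\big)+O(N^{-1/4}),\label{test}
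\end{equation}
where $\Psi(z)=N\varphi'(s)z^{*2}$. The error consists of the It\^o term $\sqrt N\varphi''\re(z^{*2}b_2)$ and a term of size $N^{3/4}|w||b_2|$ from Eq.~(\ref{slave}).

The function $\Psi$ and its first and second derivatives are $O(N^{1/2})$, $O(N^{3/4})$ and $O(N)$. Stationarity of $\Psi b_2$ therefore gives
\begin{equation}
(4-2\lambda^*)\av{\Psi b_2}=\frac{2p^2}{1+\lambda}\av{s^2\varphi'}+O(N^{-1/4}).\label{corr}
\end{equation}
Up to constants, the error terms are bounded as follows:
\begin{itemize}
\item $|\lambda_r|N^{1/2}\|b_2\|_1$, from the linear drift of $s$;
\item $N^{3/4}\|b_2\|_2^2$, from the nonlinear drift of $z$;
\item $\|b_2\|_1+N^{-1/4}$, from the It\^o terms;
\item $N^{1/2}\|h\|_2\|b_3\|_2$, from the coupling of $b_2$ to $b_3$;
\item $N^{1/4}\|w\|_1+N^{1/2}\|w\|_2^2$, from using Eq.~(\ref{slave}) in $hb$.
\end{itemize}
Each of them is $O(N^{-1/4})$.

In the limit, $\lambda=i\sqrt K$, $Z=1+K+2i\sqrt K$ and $|p|^2=K(1+K)^2/|Z|^2$. From $d\lambda/dg=i/Z$ we get $\sqrt N\lambda_r\to a\ell$, with $\ell=|p|^2/(1+K)$. By Eqs.~(\ref{test}) and (\ref{corr}), every limit law $\Pi$ of $s$ satisfies
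\begin{gather*}
\int\big[(a\ell s-\beta s^2)\varphi'+(s\varphi')'\big]\,d\Pi=0,\\
\beta=|p|^2\re\frac{\lambda+K}{Z(2+\lambda)}=\ell^2\,\frac{K+7}{K+4}.
\end{gather*}
Here $\varphi'$ is an arbitrary smooth function of compact support. Choosing it to vanish near $s=0$ shows that $\Pi$ has a density proportional to $\exp(a\ell s-\beta s^2/2)$ on $s>0$. Choosing $\varphi'(0)\ne0$ then excludes a point mass at $s=0$. By Eq.~(\ref{slave}), $v-\ell s\to0$ in the mean, which gives Eq.~(\ref{law}). Since $\av{v^2}$ is bounded, $\av v$ converges as well. This proves (C).

Equation~(\ref{law}) has the form of Risken's distribution for a conventional laser near threshold \cite{Risken65}. Here it follows from the atomic Langevin equations, with no noise other than that of the molasses. Exactly at threshold it gives
\begin{equation}
\av{|h|^2}\sim(1+K)\sqrt{\frac{2(K+4)}{\pi(K+7)N}} .
\end{equation}

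The functional (\ref{V}) also clarifies the analogy with the Kuramoto model. For identical noisy Kuramoto oscillators, the entropy minus the interaction energy decreases at every coupling strength \cite{Bertini10}. In CARL the term $R$ plays the role of the interaction energy, but its coefficient changes sign between the good cavity ($K<1$) and the bad cavity ($K>1$). Moreover, $V$ is a Lyapunov functional only until lasing starts. Above threshold, the decay of $V$ is replaced by the invariance of $R\ge0$, which keeps the system from returning to the dark state.

In conclusion, the threshold used in Ref.~\cite{Cube04} is the exact location of a continuous phase transition of the underlying model. No lasing state of any time dependence exists below it, so the onset has no hysteresis. For $N$ atoms the transition is rounded over a relative pump interval of order $N^{-1/2}$. We have not shown that the emission above threshold converges to a single travelling wave. Like the threshold formula itself, our results assume overdamped motion, a fixed resonant pump and a classical probe field. The parameters fitted in Ref.~\cite{Cube04} correspond to $\gamma_{fr}\approx\sigma/4$, so inertia is not small in that experiment. Whether the linear threshold remains sharp at such weak friction is an open question.

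\begin{thebibliography}{99}
\bibitem{Bonifacio94} R. Bonifacio and L. De Salvo, Nucl. Instrum. Methods A \textbf{341}, 360 (1994).
\bibitem{Kruse03} D. Kruse, C. von Cube, C. Zimmermann, and Ph.W. Courteille, Phys. Rev. Lett. \textbf{91}, 183601 (2003).
\bibitem{Cube04} C. von Cube, S. Slama, D. Kruse, C. Zimmermann, Ph.W. Courteille, G.R.M. Robb, N. Piovella, and R. Bonifacio, Phys. Rev. Lett. \textbf{93}, 083601 (2004); quant-ph/0402013.
\bibitem{Kuramoto84} Y. Kuramoto, \emph{Chemical Oscillations, Waves, and Turbulence} (Springer, Berlin, 1984).
\bibitem{Robb04} G.R.M. Robb, N. Piovella, A. Ferraro, R. Bonifacio, Ph.W. Courteille, and C. Zimmermann, Phys. Rev. A \textbf{69}, 041403(R) (2004); quant-ph/0311012.
\bibitem{Javaloyes04} J. Javaloyes, M. Perrin, G.L. Lippi, and A. Politi, Phys. Rev. A \textbf{70}, 023405 (2004); physics/0311132.
\bibitem{Javaloyes08} J. Javaloyes, M. Perrin, and A. Politi, Phys. Rev. E \textbf{78}, 011108 (2008); arXiv:0712.1773.
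\bibitem{Bertini10} L. Bertini, G. Giacomin, and K. Pakdaman, J. Stat. Phys. \textbf{138}, 270 (2010).
\bibitem{Mun26} K. Mun and M. Rosenzweig, arXiv:2604.16288.
\bibitem{Carruthers68} P. Carruthers and M.M. Nieto, Rev. Mod. Phys. \textbf{40}, 411 (1968).
\bibitem{Hradil10} Z. Hradil, J. \v{R}eh\'a\v{c}ek, A.B. Klimov, I. Rigas, and L.L. S\'anchez-Soto, arXiv:0910.4670.
\bibitem{Villani09} C. Villani, Mem. Amer. Math. Soc. \textbf{202}, no.~950 (2009).
\bibitem{Weissler80} F.B. Weissler, J. Funct. Anal. \textbf{37}, 218 (1980).
\bibitem{Hormander67} L. H\"ormander, Acta Math. \textbf{119}, 147 (1967).
\bibitem{Carlen91} E.A. Carlen, J. Funct. Anal. \textbf{101}, 194 (1991).
\bibitem{Collet12} F. Collet and P. Dai Pra, arXiv:1111.3587.
\bibitem{DaiPra19} P. Dai Pra and D. Tovazzi, arXiv:1703.07572.
\bibitem{Risken65} H. Risken, Z. Phys. \textbf{186}, 85 (1965).
\end{thebibliography}

\end{document}
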